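\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Logarithmic Locking-time and Exact Information Capacity in a Tent Map Lattice with Statistical Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a ring of $N$ weakly coupled tent maps of slope $\sqrt2$ settles into a binary pattern of period two. We prove this for every $N\ge3$ and every coupling $\eps\le1/20$. The locking-time grows like $\log N$, and its mean is asymptotic to $2\log_2N$ in the weak coupling limit. All $2^N$ patterns are stored when $\eps\le1/10$, on any network. The ring stores only an exponentially small fraction of them when $(2-\sqrt2)/4<\eps<1/2$. The mutual information between a site and its neighbors is $C\eps^2+o(\eps^2)$, where $C\in(3.0,3.1)$ is given through the Takagi function. The limiting exponent is thus $2$, rather than the value $2.6$ found by fitting.
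\end{abstract}

\section{Introduction}

Some chaotic maps carry an ensemble through a cycle of bands, so that its density becomes periodic although typical orbits do not. This is statistical periodicity \cite{PM}. The phase of the cycle remembers the initial state, and Milton and Mackey proposed this memory as a mechanism for neural coding \cite{MM}. The tent map of slope $\sqrt2$ has two bands, which touch at its unstable fixed point.

In a coupled map lattice (CML) each site has its own phase, and the phases form a binary pattern. Hauptmann {\it et al} \cite{HTM} estimated numerically how many patterns occur and how long they take to form. Szmoski {\it et al} \cite{SPFP} refined these measurements. They found locking for couplings $\eps<0.27$, a peak of the locking-time near $\eps=0.15$, a decreasing conditional entropy, and a mutual information fitted by $\eps^{2.6}$. Three questions remain: a) Does a typical orbit lock forever, and how does the time needed depend on the lattice size $N$? b) How many patterns can be stored? c) How does the information depend on a weak coupling?

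If the bands were separated by a gap, continuity would preserve all the patterns at weak coupling. Such pinned states were studied numerically by Lema\^itre and Chat\'e \cite{LC}. Schm\"user {\it et al} \cite{SJK} treated touching intervals for a different, antisymmetric map, by a formal perturbation expansion. For two tent maps, Keller {\it et al} \cite{KKN} proved that coupling can create a period-two cycle. The theory of Keller and Liverani \cite{KL} is uniform in $N$, but it assumes a mixing local map and gives a unique phase. None of these works covers the present lattice, where the coupling can push a site from one band to the other at arbitrarily late times. We know of no earlier proof of locking for it.

Here we answer a) for $\eps\le1/20$, b) for $\eps\le1/10$, and c) to leading order as $\eps\to0$. We also prove that the capacity has dropped once $\eps$ passes $0.1465$. No simulation is used. Section 2 defines the lattice. Section 3 gives a test which shows, from a single observation, that a site is locked forever. Section 4 contains the three theorems, and section 5 the conclusions.

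\section{The lattice}

The sites evolve by
\[
x^{(i)}_{n+1}=(1-\eps)f(x^{(i)}_n)+\eps\sum_jP_{ij}f(x^{(j)}_n),\qquad f(x)=a\min\{x,1-x\},\quad a=\sqrt2,
\]
where $P$ is a stochastic $N\times N$ matrix and $0<\eps<1/2$. The lattice of \cite{SPFP} is the \emph{ring}, for which $P_{i,i\pm1}=1/2$ and $N\ge3$. We write $\bar y_i=\sum_jP_{ij}y_j$.

Let $x^*=a/(a+1)$ be the fixed point, and put $u=(x-x^*)/(x^*-1/2)$. The interval $[a(1-a/2),a/2]$ becomes $J=[-2,a]$, of length $\ell=2+a$. The map becomes $g(u)=a(1-|1+u|)$. It exchanges the bands $[-2,0]$ and $[0,a]$, and its critical orbit is $-1\mapsto a\mapsto-2\mapsto0\mapsto0$. With
\[
\lambda=a(1-\eps),\qquad \delta=a\eps,\qquad w_i(n)=1-|1+u_i(n)|\in[-a,1],
\]
the dynamics $u(n+1)=F(u(n))$ on $J^N$ reads
\begin{equation}\label{dyn}
u_i(n+1)=\lambda w_i(n)+\delta\bar w_i(n).
\end{equation}
Note that $w_i=-u_i$ whenever $u_i\ge-1$. As in \cite{SPFP}, the initial values are independent and uniform on $J$.

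The binary state is $s_i(n)=1$ if $u_i(n)>0$, and $s_i(n)=0$ otherwise. The coupling matrix $A=(1-\eps)\mathrm{Id}+\eps P$ is invertible, so preimages of null sets under $F$ are null. We discard the null set of orbits on which some $u_i(n)$ vanishes.

The \emph{locking-time} $n_s\le\infty$ is the least $n$ such that $s_i(m+1)=1-s_i(m)$ for all $i$ and all $m\ge n$. If $n_s<\infty$, the \emph{locked pattern} $\sigma\in\{0,1\}^N$ is the value of $s(m)$ at even times $m\ge n_s$. A pattern is \emph{stored} if it is the locked pattern with positive probability. We denote the number of stored patterns by $\Omega_N(\eps)$.

\section{The capture criterion}

In this section $P$ is arbitrary and $\eps\le1/10$. Define
\[
\Lambda=\lambda^2,\qquad M=\lambda+a,\qquad \theta=\frac{\delta(2+\delta)}{\Lambda-1}.
\]
Then $\Lambda+\delta M=2$. Since $\delta\le0.1415$, $1.62\le\Lambda\le2$ and $2.687\le M\le2a$, we have
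\begin{equation}\label{num}
2\delta\le\theta\le3.46\,\delta<\tfrac12,\qquad
\Lambda M-\delta\,[M+\lambda(2+\delta)]\ge4.35-0.83>\theta/\delta .
\end{equation}
We say that site $i$ is \emph{captured at time $n$} if $w_i(m)\ge\theta$ for some $m\le n$ with the same parity as $n$. Let $\pi_i(n)$ be the sum of $P_{ij}$ over the sites $j$ that are not captured at time $n$.

\begin{lemma}\label{cap}
If site $i$ is captured at time $n$, then
\[
w_i(n)\ge\delta\,\pi_i(n),\qquad u_i(n+1)\ge0.4\,\delta\,\pi_i(n).
\]
In particular $u_i(n)\le0\le u_i(n+1)$. Hence, once $w_i\ge\theta$, site $i$ alternates between the bands forever, whatever the other sites do.
\end{lemma}

A neighbor can endanger a site in two ways. It can make the site overshoot toward $-2$, and so land near the fixed point. It can then push the site across that point. The proof shows that no neighbor can do both in quick succession.

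\begin{proof}
Put $d_j(n)=\lambda w_j(n)-w_j(n+1)$. From (\ref{dyn}) and the identity $u_j-w_j=2\max\{u_j,-1\}$ we obtain
\begin{equation}\label{d}
d_j(n)=2\max\{u_j(n+1),-1\}-\delta\bar w_j(n),\qquad -2-\delta\le d_j(n)\le M .
\end{equation}
If $u_i(n+1)\ge-1$, two applications of (\ref{dyn}) give
\begin{equation}\label{two}
w_i(n+2)=\min\big\{\Lambda w_i(n)+\delta\bar d_i(n),\ \ \Lambda(1-w_i(n))+\delta(M-\bar d_i(n))\big\}.
\end{equation}
Set $\psi_j(n)=0$ if $j$ is captured at time $n$. Otherwise set $\psi_j(n)=\theta$ for $n=0,1$, and
\[
\psi_j(n)=\min\{\theta,\ \delta(M-d_j(n-2))\}\qquad(n\ge2).
\]

\emph{Step 1.} We show that if $j$ is not captured at time $n$, then
\begin{equation}\label{key}
\psi_j(n)\ge\delta,\qquad \Lambda\psi_j(n)+\delta d_j(n)\ge\theta .
\end{equation}
When $\psi_j(n)=\theta$, this follows from (\ref{num}), (\ref{d}) and the definition of $\theta$.

Suppose instead that $\psi_j(n)=\delta(M-d_j(m))<\theta$, where $m=n-2$. Then $d_j(m)>-0.78$. This forces $u_j(m+1)\ge-1$, because otherwise (\ref{d}) gives $d_j(m)\le-1.8$. Since $w_j(m)<\theta<1/2$, we get
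\[
d_j(m)=2\lambda w_j(m)+\delta\bar w_j(m)<a+\delta<M-1,
\]
and so $\psi_j(n)\ge\delta$.

Apply (\ref{two}) to $j$ at time $m$. Its second term exceeds $\Lambda(1-\theta)>\theta$, whereas $w_j(n)<\theta$. Thus $w_j(n)=\Lambda w_j(m)+\delta\bar d_j(m)$. Also $d_j(n)\ge2\lambda w_j(n)+\delta\bar w_j(n)$ by (\ref{d}). Therefore
\begin{align*}
\Lambda d_j(m)-d_j(n)&\le\delta\,[\Lambda\bar w_j(m)-\bar w_j(m+2)-2\lambda\bar d_j(m)]\\
&=\delta\,[\bar d_j(m+1)-\lambda\bar d_j(m)]\le\delta\,[M+\lambda(2+\delta)],
\end{align*}
where we used $\Lambda w_k(m)-w_k(m+2)=\lambda d_k(m)+d_k(m+1)$. By (\ref{num}),
\[
\Lambda\psi_j(n)+\delta d_j(n)=\delta\,[\Lambda M-\Lambda d_j(m)+d_j(n)]\ge\theta .
\]

\emph{Step 2.} We prove by induction, from $n$ to $n+2$, that
\begin{equation}\label{ind}
w_i(n)\ge\bar\psi_i(n)\quad\text{for every $i$ captured at time $n$.}
\end{equation}
For $n=0,1$ this holds because $\psi_j\le\theta$. Assume it at time $n$, and let $i$ be captured at that time. Then
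\[
u_i(n+1)\ge\sum_jP_{ij}\,[\lambda\psi_j(n)+\delta w_j(n)].
\]
The bracket is nonnegative for captured $j$, by (\ref{ind}). For any other $j$, (\ref{key}) shows that it equals
\[
\lambda^{-1}[\Lambda\psi_j(n)+\delta d_j(n)+\delta w_j(n+1)]\ge\lambda^{-1}(\theta-a\delta)\ge0.4\,\delta .
\]
Hence $u_i(n+1)\ge0.4\,\delta\pi_i(n)\ge0$.

It follows that every captured site $j$ has $w_j(n)\ge0\ge w_j(n+1)$, and so $d_j(n)\ge0$. Together with (\ref{key}) and the definition of $\psi$, this gives, for \emph{every} $j$,
\[
\Lambda\psi_j(n)+\delta d_j(n)\ge\psi_j(n+2),\qquad \delta(M-d_j(n))\ge\psi_j(n+2).
\]
Averaging with the weights $P_{ij}$ shows that both terms in (\ref{two}) are at least $\bar\psi_i(n+2)$. A site newly captured at time $n+2$ has $w_i(n+2)\ge\theta\ge\bar\psi_i(n+2)$. This closes the induction. Finally, $\bar\psi_i(n)\ge\delta\pi_i(n)$ by (\ref{key}).
\end{proof}

We record two simple cases. If $u_i(0)\in[-3/2,-1/2]$, then $w_i(0)\ge1/2$, and $i$ is captured at time $0$. If $u_i(0)\in[0.6,0.9]$, then (\ref{dyn}) gives $u_i(1)\in[-3/2,-1/2]$, and $i$ is captured at time $1$.

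\section{Results}

\subsection{The locking-time}

\begin{theorem}\label{lock}
In (i) and (ii), let $P$ be symmetric, with zero diagonal and entries at most $1/2$. This includes the ring and all regular graphs of degree at least two.

(i) If $\eps\le1/20$, then $\Prob(n_s>n)\le\frac54N\,(0.99)^n$ for all $n$. Thus almost every orbit locks, and $\E n_s\le100\ln N+125$.

(ii) For each $q\in(2^{-1/2},1)$ there are $\eps_q>0$ and $K_q$, independent of $N$ and $P$, such that $\Prob(n_s>n)\le K_qNq^n$ for all $\eps\le\eps_q$.

(iii) On the ring, for $\eps\le1/10$ and even $n\ge2$,
\[
\Prob(n_s\le n)\le\exp\Big(-\Big\lfloor\frac N{2n+3}\Big\rfloor\frac{\eps^22^{-n/2}}{60}\Big).
\]
Consequently, on the ring,
\[
2\le\liminf_{N\to\infty}\frac{\E n_s}{\log_2N}\le\limsup_{N\to\infty}\frac{\E n_s}{\log_2N}\le2+o(1)\qquad(\eps\to0).
\]
\end{theorem}

By lemma \ref{cap}, locking reduces to the escape of each site from a neighborhood of the fixed point. We control this escape with a Lasota--Yorke inequality \cite{LY}, measuring the variation one direction at a time as in \cite{KL}. The slope is too small for the usual one-step estimate, so we use the familiar device of a weight along the critical orbit.

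\begin{proof}[Proof of (i) and (ii)]
Let $\eps\le1/20$, so that $\lambda\ge1.3435$, $\delta\le0.0708$ and $\theta\le0.182$. Fix a site and call it $0$.

\emph{Step 1: the strip.} Let $\Sigma=\{u:|u_0|<1/3\}$. Suppose that $w_0(m)<\theta$ for all $m\le n$. Then $u_0(m)<\lambda\theta+\delta<1/3$ for $1\le m\le n$. For $2\le m\le n$ it follows that $w_0(m-1)>-1/3$, hence $u_0(m)>-1$, hence $u_0(m)=-w_0(m)>-\theta$. So $u(2),\dots,u(n)\in\Sigma$. Let $\mu_n$ be the probability of this last event. By lemma \ref{cap} and a union bound over the sites, it suffices to bound $\mu_n$.

Let $h_n$ be the density of $u(n)$ restricted to this event, so that $\int h_n=\mu_n$. With $\mathcal L$ the transfer operator of $F$, we have $h_{n+1}=1_\Sigma\mathcal Lh_n$. Each $h_n$ is constant on finitely many polytopes.

Let $\nu_{j,n}$ be the restriction of the measure $|\partial_jh_n|$ to the open set $\Sigma$. For $j\neq0$ this is all of $|\partial_jh_n|$. For $j=0$ the remainder lies on $\{|u_0|=1/3\}$. The map $F$ sends that set outside $\Sigma$, since $\lambda/3-2\eps>1/3$.

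\emph{Step 2: the weight.} Take an integer $R\ge2$ and a number $0<\omega\le1/5$. Put
\[
C_0=(-1-\omega,-1+\omega),\qquad C_{k+1}=\{(1-\eps)g(u)+\eps y:\ u\in C_k,\ y\in J\}.
\]
Assume that $C_1,\dots,C_{R-1}$ do not meet $C_0$. Let $k(u)$ be the least $k\in\{1,\dots,R-1\}$ with $u\in C_k$, or $R$ if there is none. Define $\rho(u)=2^{(k(u)-1)/R}\in[1,2^{1-1/R}]$.

Along an orbit, $k$ increases by at most one in each step. When $u_i\in C_0$, it drops from $R$ to $1$. Hence, on $J^N$,
\begin{equation}\label{wt}
\rho(F(u)_i)\,[1+1_{C_0}(u_i)]\le2^{1/R}\rho(u_i),\qquad 2^{1-1/R}\,[1+1_{C_0}(u_i)]\le2\rho(u_i).
\end{equation}
We set $V_n=\max_j\int\rho(u_j)\,d\nu_{j,n}$.

\emph{Step 3: the variation.} For a density $h$, let $\kappa_j$ be the measure on the hyperplane $u_j=-1$ whose density is the sum of the two one-sided limits of $h$. Applying $g$ in coordinate $j$ divides the variation in that direction by $a$, and creates a jump $\kappa_j/a$ at the critical value. Applying $g$ in another coordinate pushes the measure $\partial_jh$ forward. The chain rule for $A$ then gives
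\begin{equation}\label{ly0}
|\partial_i\mathcal Lh|\le\frac1a\sum_j|(A^{-1})_{ji}|\;F_*\big(|\partial_jh|+\kappa_j\big).
\end{equation}
Take $h=h_n$, so that $\kappa_0=0$. On a line parallel to the $j$-axis, each one-sided limit at $-1$ is at most the mean plus the variation on the adjacent interval of length $\omega$. So the total mass of $\kappa_j$ satisfies
\begin{equation}\label{tr}
\|\kappa_j\|\le\nu_{j,n}\{u_j\in C_0\}+\mu_n/\omega .
\end{equation}
The Neumann series for $A^{-1}$ gives the entrywise bound $|A^{-1}|\le\alpha\,\mathrm{Id}+\beta Q$, where $Q$ is symmetric and stochastic, and
\[
\alpha=\frac1{1-\eps},\qquad\beta=\frac{\eps}{(1-\eps)(1-2\eps)}.
\]
Integrate $\rho(u_i)$ over $\Sigma$ against (\ref{ly0}). By step 1, $|\partial_jh_n|$ may be replaced by $\nu_{j,n}$. Since $\rho(F(u)_i)=1$ when $u_i\in C_0$, (\ref{tr}) and the first inequality in (\ref{wt}) bound the $\alpha$ term by $(\alpha/a)(2^{1/R}V_n+\mu_n/\omega)$. In the $\beta$ term we use $\rho\le2^{1-1/R}$, (\ref{tr}) and the second inequality in (\ref{wt}). This bounds it by $(2\beta/a)(V_n+\mu_n/\omega)$. Thus
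\begin{equation}\label{ly}
V_{n+1}\le\gamma V_n+B\mu_n,\qquad \gamma=\frac{2^{1/R}\alpha+2\beta}a,\qquad B=\frac{\alpha+2\beta}{a\omega}.
\end{equation}
For a compactly supported $h$ we also have $\|\kappa_j\|\le\|\partial_jh\|$. The initial density has variation $2/\ell$ in each direction. Two uses of (\ref{ly0}) therefore give
\[
V_2\le2\cdot\frac2\ell\Big(\frac2{a(1-2\eps)}\Big)^2<3<B .
\]

\emph{Step 4: the escape.} Consider the modified dynamics in which site $0$ uses the linear map $u\mapsto-au$ everywhere. It agrees with $F$ on $\Sigma$. Fix $u_j(n)$ for all $j\ne0$, and fix $L\ge2$. In the modified dynamics, $u_0(n+L)$ is a continuous, piecewise affine function of $u_0(n)$. Its slope is the $(0,0)$ entry of a product of $L$ matrices $aAS$, where each $S$ is diagonal with entries $\pm1$ and $S_{00}=-1$.

Expand this entry as a sum over paths. The path that stays at $0$ contributes $(-\lambda)^L$. The others contribute at most $a^L[(A^L)_{00}-(1-\eps)^L]$ in absolute value. Now $P_{00}=0$, and $(P^k)_{00}\le1/2$ for $k\ge2$. So the slope, multiplied by $(-1)^L$, is at least
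\[
\Gamma=\lambda^L\Big[1-\frac12\sum_{k=2}^L\binom Lk(\alpha\eps)^k\Big].
\]
If $\Gamma>0$, the function is monotone. The values of $u_0(n)$ that remain in $\Sigma$ for $L$ more steps then have total length at most $2/(3\Gamma)$. On each line, $\sup h_n$ is at most $\frac32\int h_n$ plus the variation inside $\Sigma$. Integrating over the lines gives
\begin{equation}\label{esc}
\mu_{n+L}\le\Gamma^{-1}\big(\mu_n+\tfrac23V_n\big).
\end{equation}

\emph{Step 5: the rate.} Suppose that
\begin{equation}\label{cond}
\gamma<q<1,\qquad \Gamma q^L\ge1+\frac{2B}{3(q-\gamma)},
\end{equation}
and put $K=q^{-L-1}$. Then, for all $n\ge2$,
\[
\mu_n\le Kq^n,\qquad V_n\le\frac{BK}{q-\gamma}\,q^n .
\]
Indeed, the first bound is trivial for $n\le L+1$, the second holds for $n=2$, and (\ref{ly}) and (\ref{esc}) propagate both.

For (i), take $R=4$, $\omega=1/5$, $L=20$ and $q=0.99$. Then
\[
C_1\subset[0.97,a],\qquad C_2\subset[-2,-1.23],\qquad C_3\subset[-0.1,a],
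\]
so the assumption of step 2 holds. The quantities $\gamma$, $B$ and $\Gamma$ are worst at $\eps=1/20$, where
\[
\gamma\le0.968,\qquad B\le4.14,\qquad\Gamma\ge367\times0.63>230.
\]
The two sides of the second inequality in (\ref{cond}) are therefore above $188$ and below $127$, respectively. Also $K<5/4$. Summing the tail bound gives the estimate of $\E n_s$.

For (ii), choose $R$ and $q_0$ with $2^{1/R}/a<q_0<q$. The critical orbit never returns to $-1$. So for a small fixed $\omega$ and all small $\eps$, the assumption of step 2 holds, $\gamma\le q_0$ and $B\le1/\omega$. Since $aq>1$, we can choose $L$ with $(aq)^L>1+1/(\omega(q-q_0))$. As $\eps\to0$ we have $\Gamma\to a^L$, and (\ref{cond}) follows.
\end{proof}

\begin{proof}[Proof of (iii)]
We may assume $N\ge2n+3$. Let $u_{\pm1}(0)\in[-3/2,-1/2]$, an event of probability $\ell^{-2}$. Sites $\pm1$ are then captured at all even times and at no odd time. Fix every initial value except $y=u_0(0)$.

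For $y=-1$, lemma \ref{cap} gives $u_0(n)\le0$. For $y=3/4$, site $0$ is captured at time $n-1$ and $\pi_0(n-1)=1$, so $u_0(n)\ge0.4\,\delta$. The map $y\mapsto u_0(n)$ is $a^n$-Lipschitz. Hence the set of $y$ with $0<u_0(n)<\delta^2/3$ has length at least $a^{-n}\delta^2/3$.

For such $y$, site $0$ is not captured at time $n$. Thus $\pi_{\pm1}(n)\ge1/2$, and lemma \ref{cap} gives $\bar w_0(n)\ge\delta/2$. By (\ref{dyn}), $u_0(n+1)>\delta^2/2-\lambda\delta^2/3>0$. We conclude that
\[
\Prob\{s_0(n)=s_0(n+1)=1\}\ge\frac{a^{-n}\delta^2}{3\ell^3}\ge\frac{\eps^22^{-n/2}}{60}.
\]
This event implies $n_s>n$, and it depends on only $2n+3$ initial values. The ring contains $\lfloor N/(2n+3)\rfloor$ independent translates of it, which proves (iii).

For the final assertion, use (iii) with $n$ near $c\log_2N$, for any $c<2$, and use (ii) with $q$ close to $2^{-1/2}$.
\end{proof}

\subsection{The information capacity}

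We first count the stored patterns. For $L\ge1$, let $\varphi_L\in(1,2)$ be the root of $x^{L+1}=x^L+\dots+x+1$, and put
\[
\eps_L=\frac{1-2^{-1/2}}{1+\cos\frac{\pi}{L+1}} .
\]
The sequence $\eps_L$ decreases from $\eps_1=0.2928\ldots$ to $(2-\sqrt2)/4=0.1464\ldots$

\begin{theorem}\label{count}
(i) If $\eps\le1/10$, then $\Omega_N(\eps)=2^N$ for every $N$ and every stochastic matrix $P$.

(ii) On the ring, if $\eps_L<\eps<1/2$, no stored pattern contains $L+2$ consecutive sites with alternating values. Hence
\[
\limsup_{N\to\infty}N^{-1}\ln\Omega_N(\eps)\le\ln\varphi_L<\ln2 .
\]
\end{theorem}

\begin{proof}
(i) Given $\sigma$, take $u_i(0)\in[-3/2,-1/2]$ if $\sigma_i=0$, and $u_i(0)\in[0.6,0.9]$ if $\sigma_i=1$. By lemma \ref{cap} and the two cases that follow it, these initial conditions lock to $\sigma$ with $n_s=0$.

(ii) Let $\sigma_0,\dots,\sigma_{L+1}$ alternate. The numbers $w_i$ and $u_i$ never have the same strict sign, and $|w_i|\le|u_i|$. For $n\ge n_s$ and $1\le i\le L$, equation (\ref{dyn}) therefore becomes
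\[
|u_i(n+1)|=\lambda|w_i(n)|-\tfrac\delta2\big(|w_{i-1}(n)|+|w_{i+1}(n)|\big).
\]
Put $c_i=\sin\frac{\pi i}{L+1}$ and $Z(n)=\sum_{i=1}^Lc_i|u_i(n)|$. Then
\[
0\le Z(n+1)\le\Big(\lambda-\delta\cos\frac{\pi}{L+1}\Big)Z(n)-\frac\delta2c_1|w_0(n)| .
\]
The factor in parentheses lies in $(0,1)$ when $\eps_L<\eps<1/2$. Thus $Z(n)\to0$, and $w_0(n),w_1(n)\to0$.

Whenever $w_j(n)\to0$, we eventually have $u_j(n+1)\ge\lambda w_j(n)-2\eps>-1$. Then $u_j=-w_j\to0$, and (\ref{dyn}) gives $w_{j-1}+w_{j+1}\to0$. Going around the ring, we find that $u(n)\to0$.

Near the origin, each step multiplies $\sum_iu_i$ by $-a$. This sum must therefore vanish at some finite time, which happens only on a null set. So $\sigma$ is not stored.

Finally, a pattern is determined by $\sigma_0$ and its successive differences modulo $2$. For a stored pattern, the differences contain no run of $L+1$ ones. There are $O(\varphi_L^N)$ such words.
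\end{proof}

The coupling at which the ring first loses full capacity thus lies between $0.1$ and $0.1465$. The upper value is close to the peak at $0.15$ observed in \cite{SPFP}, although we do not prove that the two have the same cause.

We turn to the quantities measured in \cite{SPFP}, evaluated for the law of the locked pattern on the ring:
\[
H(\eps)=H(\sigma_0\,|\,\sigma_{-1},\sigma_1),\qquad I(\eps)=H(\sigma_0)-H(\eps).
\]
Both are well defined for $\eps\le1/20$, by theorem \ref{lock}. Let $p=a/\ell=\sqrt2-1$ be the probability that $s_i(0)=1$, and let $v=p(1-p)$.

Let $t(x)=\min\{2x,2-2x\}$, and let $\tau(x)=\sum_{k\ge1}2^{-k}t^k(x)$ be the Takagi function \cite{Tak}, where $t^k$ is the $k$th iterate. It satisfies the classical bound $0\le\tau\le2/3$. To see this, group the terms in pairs and use $y/2+t(y)/4\le1/2$. For $x,x'$ independent and uniform on $[0,1]$, define
\[
D=a\,[x+2\tau(x)]-2\,[x'+\tau(x')],\qquad\chi=\tfrac12\E\,[D+\max\{D,0\}],
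\]
and
\[
G_0=17a-24+(6a-8)\chi,\quad G_1=10-5a+(3-2a)\chi,\quad G_2=3a-2-2\chi .
\]

\begin{theorem}\label{info}
As $\eps\to0$, uniformly in $N\ge5$,
\[
H(\eps)=-p\ln p-(1-p)\ln(1-p)+c\,\eps+o(\eps),\qquad I(\eps)=C\eps^2+o(\eps^2),
\]
where
\[
c=\frac{G_0\ln2}{2\ell}\in(0.010,\,0.021),\qquad C=\frac{4G_1^2+vG_2^2/2}{\ell^2}\in(3.0,\,3.1).
\]
\end{theorem}

The reduction to changes of a single site, driven by its two neighbors, is also the starting point of the formal expansion in \cite{SJK}. Here lemma \ref{cap} makes it rigorous for all times.

\begin{proof}
\emph{Step 1: the sites that can change phase.} For $\eps\le1/20$ we have $\theta\le3.7\eps$. If $u_i(0)\in[-2+4\eps,-4\eps]$, then $i$ is captured at time $0$. If $u_i(0)\in[4\eps,a-4\eps]$, then
\[
-u_i(1)\in[4\lambda\eps-\delta,\ 2-4\lambda\eps]\subset[\theta,2-\theta],
\]
and $i$ is captured at time $1$. So $\sigma_i=s_i(0)$ unless $u_i(0)$ lies within $4\eps$ of $0$, $-2$ or $a$.

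\emph{Step 2: the influence of a neighbor.} Define $\Phi(y)=\sum_{n\ge1}(-a)^{-n}g^n(y)$ for $y\in J$. For $y=ax$ with $x\in[0,1]$, we have $g^{2k}(y)=a\,t^k(x)$ and $g^{2k+1}(y)=-2t^k(x)$. Also $\Phi(y)=-[g(y)+\Phi(g(y))]/a$ for every $y$. Hence
\begin{equation}\label{Phi}
\Phi(y)=\begin{cases}a\,[x+2\tau(x)],& y\ge0,\quad x=y/a,\\ -2\,[x+\tau(x)],& y\le0,\quad x=g(y)/a.\end{cases}
\end{equation}
In each case $x$ is uniform on $[0,1]$ when $y$ is uniform on its band. It follows that $|\Phi|<4$ and
\begin{equation}\label{top}
a+ag(y)+\Phi(y)\ge0 .
\end{equation}
Indeed, the left side equals $a[1-x+2\tau(x)]$ for $y\ge0$, and $a-2\tau(x)$ for $y\le0$.

\emph{Step 3: the three layers.} Fix $y_\pm=u_{\pm1}(0)$. Put
\[
z_n=\tfrac12[g^n(y_-)+g^n(y_+)],\qquad\bar\Phi=\tfrac12[\Phi(y_-)+\Phi(y_+)].
\]
Since $|u_j(n+1)-g(u_j(n))|\le\eps\ell$, we have $u_{\pm1}(n)=g^n(y_\pm)+O(\eps a^n)$. This holds uniformly in $N$ and in the other initial values, and so do the limits below.

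Let $u_0(0)=\eps\xi$ with $\xi$ fixed. For each fixed $n$, $u_0(n)/\eps$ tends to $\xi_n$ as $\eps\to0$, where $\xi_0=\xi$ and $\xi_{n+1}=-a\xi_n+z_{n+1}$. Moreover $(-a)^{-n}\xi_n\to\xi+\bar\Phi$ as $n\to\infty$. If $\xi+\bar\Phi>0$, then $\xi_n<-4$ for some odd $n$. For small $\eps$, site $0$ is captured at that time, and $\sigma_0=1$. If $\xi+\bar\Phi<0$, the same holds for an even $n$, and $\sigma_0=0$.

Let $u_0(0)=-2+\eps\xi$ with $\xi>0$. Then $\xi_1=a\xi+z_1$. This is the previous case with $\xi$ replaced by $-\xi$. So for small $\eps$, $\sigma_0=1$ if $\xi<\bar\Phi$, and $\sigma_0=0$ if $\xi>\bar\Phi$.

Let $u_0(0)=a-\eps\xi$ with $\xi>0$. Then $\xi_2=2\xi+2a+az_1+z_2$. This is the first case with $\xi$ replaced by $\xi+a+az_1$. By (\ref{top}), $\sigma_0=1=s_0(0)$ for small $\eps$.

We integrate over $\xi$, which is bounded by $4$ in each layer. Dominated convergence gives
\begin{equation}\label{flux}
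\E\big[\sigma_0-s_0(0)\,\big|\,u_j(0),\,j\ne0\big]=\frac\eps\ell\big(\bar\Phi+\max\{\bar\Phi,0\}\big)+o(\eps),
\end{equation}
where the error is $o(\eps)$ in mean, uniformly in $N$.

\emph{Step 4: the law of three sites.} Let $G(b,b')$ be the mean of $\bar\Phi+\max\{\bar\Phi,0\}$ given $s_{-1}(0)=b$ and $s_1(0)=b'$. From (\ref{Phi}) and $\E\tau=1/2$,
\[
G(1,1)=3a,\qquad G(0,0)=-2,\qquad G(0,1)=G(1,0)=\chi .
\]
With $\eta=b-p$ and $\eta'=b'-p$, this is $G=G_0+G_1(\eta+\eta')+G_2\eta\eta'$.

By step 1, two of the sites $-1,0,1$ change phase with probability $O(\eps^2)$. Their first-order effects therefore add. Let $\Pi$ be the product Bernoulli($p$) law on triples $b=(b_{-1},b_0,b_1)$, and put $\eta_i=b_i-p$. By (\ref{flux}), site $0$ changes $\Pi(b)$ by the relative amount $\eps\eta_0G(b_{-1},b_1)/(\ell v)$. Site $\pm1$ changes it by the relative amount $\eps\eta_{\pm1}(G_0+G_1\eta_0)/(\ell v)$, after averaging over site $\pm2$. So $(\sigma_{-1},\sigma_0,\sigma_1)$ has the law
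\[
\Pi(b)\Big[1+\frac{\eps}{\ell v}\big\{G_0(\eta_{-1}+\eta_0+\eta_1)+U(b)\big\}\Big]+o(\eps),
\]
where
\[
U=2G_1\eta_0(\eta_{-1}+\eta_1)+G_2\eta_{-1}\eta_0\eta_1 .
\]
Divide this law by the product of its marginals on $\sigma_0$ and on $(\sigma_{-1},\sigma_1)$. The ratio is $1+\Delta$ with $\Delta=\eps U/(\ell v)+o(\eps)$, and $\Delta$ has mean zero under that product. Expanding $(1+\Delta)\ln(1+\Delta)$ gives
\[
I=\frac{\eps^2}{2\ell^2v^2}\,\E_\Pi U^2+o(\eps^2),\qquad\E_\Pi U^2=8G_1^2v^2+G_2^2v^3 .
\]
Also $\Prob(\sigma_0=1)=p+\eps G_0/\ell+o(\eps)$ and $(1-p)/p=\sqrt2$. These give the expansion of $H=H(\sigma_0)-I$.

\emph{Step 5: the constants.} The variables $x,t(x),t^2(x),\dots$ are uniform. They are also uncorrelated, because $\E[x\,|\,t(x)]=1/2$. Hence $\E D=3a/2-2$ and $\operatorname{Var}D=7/18+4/9=5/6$. The inequalities
\[
\E D\le\E\max\{D,0\}\le\tfrac12\big(\E D+\sqrt{\E D^2}\big)
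\]
yield $0.12<\chi<0.322$. Substituting gives the stated bounds on $c$ and $C$.
\end{proof}

The exponent $2.6$ of \cite{SPFP}, fitted on $0<\eps<0.15$, is therefore not the limiting exponent. Moreover, $c>0$ means that the conditional entropy initially \emph{increases} with the coupling. The initial ensemble favors one band, and a weak coupling reduces this bias at first order, while the correlations it creates cost entropy only at second order.

\section{Conclusion}

For $\eps\le1/20$, the tent map lattice locks almost surely, in a time of order $\log N$, and stores every binary pattern. These are the fast response and large capacity that \cite{HTM,SPFP} inferred from simulations. The constant in the locking-time and the leading terms of the conditional entropy and mutual information are determined in the weak coupling limit. Full capacity persists up to $\eps=1/10$ on every network, and is lost on the ring for $(2-\sqrt2)/4<\eps<1/2$.

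The proofs do not cover the whole range explored numerically. Almost sure locking for $\eps>1/20$ remains open, as do the exact coupling at which the first pattern is lost and the nature of the change seen near $\eps=0.27$.

\end{document}
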